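\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\rk}{\mathsf{rank}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\ctr}{\mathsf{ctr}}

\begin{document}

\title{Fragile Complexity Can Be Exponentially Smaller\\ than Network Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle the deterministic case of a question on the power of adaptive
comparisons. The fragile complexity of an algorithm is the largest number of
comparisons in which any one key takes part. In 2019, Afshani et al.\ asked
whether it can be asymptotically smaller than the depth of the best comparator
network for the same problem, and found an example only by using randomization.
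We show that deterministic algorithms can be exponentially better than networks.
An approximate median of $n$ keys has fragile complexity $\Theta(\log\log n)$,
while networks need depth $\Theta(\log n)$. More generally, for every
$1\le W\le n/2$, placing each key at distance less than $W$ from its rank has
fragile complexity $\Theta(\log(n/W)+\log\log n)$, and so does finding a key in
any given window of $W$ ranks. These bounds are attained by rounds of disjoint
comparisons. We also prove that the advantage is limited: an algorithm of
fragile complexity $f$ can be replaced by a network whose depth depends on $f$
alone.
\end{abstract}

\section{Introduction}

Comparison-based algorithms are usually judged by their total number of
comparisons. This measure hides how the comparisons are shared among the keys.
In a tournament, for instance, each player plays at most one match per round,
and one also wants to limit the number of matches that any player must play.
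The maximum number of comparisons involving a single key is called the
\emph{fragile complexity} of the algorithm~\cite{Afshani}.

Comparator networks are the standard way to keep this number small, since a
network of depth $d$ compares each key at most $d$ times. The network of Ajtai,
Koml\'os and Szemer\'edi~\cite{AKS} thus sorts with fragile complexity
$O(\log n)$. However, a network fixes its comparators in advance, whereas an
algorithm may choose each comparison in the light of all earlier outcomes.

How much this freedom is worth is an old question. Knuth~\cite[Exercises
5.3.4--6 and 5.3.4--47]{Knuth} asked whether adaptive rounds of disjoint
comparisons can ever sort in fewer rounds than an optimal network has layers.
Afshani, Fagerberg, Hammer, Jacob, Kostitsyna, Meyer, Penschuck and
Sitchinava~\cite[Section~1.1]{Afshani} posed an asymptotic question for general
problems. Can an algorithm have asymptotically lower fragile complexity than the
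best network depth, or else the same fragile complexity with fewer comparisons
in total?

They established the second possibility, for selection and heap construction.
For the first they needed randomization: the minimum can be found with expected
fragile complexity $O(\log n/\log\log n)$. For deterministic algorithms, the
minimum, selection, sorting and heap construction all cost $\Theta(\log n)$ in
both models. Bose et al.~\cite{Bose} later obtained smaller deterministic bounds
on inputs that are already partly sorted. To our knowledge, no deterministic
separation was known in the worst case over all inputs.

In this paper we give such a separation, and the gap is exponential. It occurs
for approximate selection and approximate sorting, whose complexity we determine
up to constant factors for every window width up to $n/2$. The proof has two
parts.

\begin{description}
\item[Long certificates]
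A key can be known to exceed a constant fraction of the input after very few
comparisons of its own, because the knowledge may come from long paths of
comparisons among other keys. Pippenger~\cite{Pippenger} obtained such paths by
comparing along the edges of an expander. In our setting the expander needs
degree polynomial in $\log n$ and $n/W$, which is far more than one key can bear.
We first sort small groups of keys, and let a block of consecutive keys act as
one vertex. Each key of the block then carries at most one edge, and the whole
expander takes one round.

\item[Short paths]
Against an algorithm of fragile complexity $f$, an adversary can ensure that
every increasing path of comparisons has at most $2^f$ keys. This shows that the
term $\log\log n$ is necessary. It also lets us turn any algorithm into a network
of depth independent of $n$.
\end{description}

Two earlier results have a similar flavor. Alon and Azar~\cite{AlonAzar} showed
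that an approximate maximum takes $\log^* n+\Theta(1)$ rounds of $n$ comparisons,
when a key may be compared many times in one round. Haeupler, Mohapatra and
Su~\cite{HMS} showed that $\varepsilon$-approximate quantiles take
$\Theta(\log\log n+\log(1/\varepsilon))$ rounds of uniform gossip. Their algorithm
is randomized and copies keys, so it gives no deterministic bound on the number
of comparisons per key. The idea of spreading the work of a pivot over nearby
keys appears in~\cite{Afshani,Bose}.

\section{Preliminaries on algorithms and networks}

The input consists of $n\ge4$ distinct keys. The smallest key has rank $1$ and
the largest has rank $n$. Logarithms are to base $2$. An \emph{algorithm} is a
deterministic comparison tree, and its \emph{fragile complexity} is the maximum,
over all inputs and keys, of the number of comparisons involving that key. A
\emph{round} is a set of comparisons on disjoint pairs of keys, chosen using the
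outcomes of the earlier rounds.

A \emph{comparator} is an ordered pair $(p,q)$ of distinct channels. It leaves
the smaller of their two keys on $p$ and the larger on $q$. A \emph{network} of
\emph{depth} $d$ is a sequence of $d$ layers of disjoint comparators. It is an
algorithm with $d$ rounds, and an algorithm with $d$ rounds has fragile
complexity at most $d$. We use the following result.

\begin{theorem}[Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}]\label{thm:aks}
For every $m\ge2$ there is a network of depth $O(\log m)$ that sorts $m$ keys.
\end{theorem}

A network must deliver its answer on fixed channels. The two models are
therefore compared on problems of the following form.

\begin{definition}
A \emph{placement problem} is a nonempty set $\mathcal A$ of permutations of
$\{1,\dots,n\}$. A solution arranges the keys in positions $1,\dots,n$ so that
their sequence of ranks belongs to $\mathcal A$.
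\begin{itemize}
\item In \emph{$W$-sorting}, the rank and the position of each key must differ
by less than $W$.
\item In \emph{$[\ell,u]$-selection}, the key in a designated position must have
rank between $\ell$ and $u$. The \emph{width} of this problem is $W=u-\ell+1$.
\end{itemize}
\end{definition}

For $W=1$ these are exact sorting and exact selection. The two families are
closely related. The first key of a $W$-sorted sequence solves
$[1,W]$-selection. Conversely, the key in position $\ell+\lceil W/2\rceil-1$ of a
$\lceil W/2\rceil$-sorted sequence solves $[\ell,u]$-selection of width $W$. It
suffices, then, to prove upper bounds for sorting and lower bounds for selection.
Table~\ref{tab:bounds} sets our results beside the earlier ones.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & network & \multicolumn{2}{c|}{deterministic fragile complexity}\\
\cline{3-4}
problem & depth & previously & this paper\\
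\hline
minimum, median, sorting & $\Theta(\log n)$ & $\Theta(\log n)$ & \\
approximate median & $\Theta(\log n)$ & $O(\log n)$ & $\Theta(\log\log n)$\\
$W$-sorting, selection of width $W$ & $\Theta(\log n)$ & $O(\log n)$ &
 $\Theta(\log(n/W)+\log\log n)$\\
\hline
\end{tabular}
\caption{Bounds for $1\le W\le n/2$. An approximate median is a key in the middle
half of the ranks.}
\label{tab:bounds}
\end{table}

We write $x\prec y$ when $x<y$ follows by transitivity from the comparisons made
so far, and we put
\[
 \lo(x)=1+|\{y:y\prec x\}|,\qquad \hi(x)=n-|\{y:x\prec y\}|.
\]
The \emph{certified interval} of $x$ is the set of integers from $\lo(x)$ to
$\hi(x)$. It contains $\rk(x)$, and the algorithm can compute it. Both endpoints
are attained on inputs consistent with the comparisons. To attain $\lo(x)$, list
the keys $y\prec x$ first and $x$ next. The case of $\hi(x)$ is symmetric.

\begin{lemma}\label{lem:output}
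If every certified interval contains at most $W$ ranks, then listing any number
$n_0$ of the smallest keys in nondecreasing order of $\lo$ gives a $W$-sorted
sequence of those keys.
\end{lemma}
\begin{proof}
If $\rk(y)\le\rk(x)-W$, then $\lo(y)\le\rk(y)<\lo(x)$, so $y$ is listed before
$x$. Hence $x$ follows all keys of rank at most $\rk(x)-W$, and precedes all
listed keys of rank at least $\rk(x)+W$.
\end{proof}

Our algorithm has three phases. The first sorts small groups of keys. The second
is a single round that links the groups, after which almost every key has a short
certified interval. The third shortens the remaining intervals by binary search.

\section{Approximate sorting in few rounds}

Fix $W$ with $1\le W\le n$, and define the integers
\begin{equation}\label{eq:parameters}
\begin{aligned}
 F&=\lceil 4n/W\rceil, & h&=\lceil\log n\rceil, & L&=F(2h+3),\\
 R&=16L^2, & K&=2R^2+1, & m&=RK.
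\end{aligned}
\end{equation}
Since $m=O(L^6)$, we have
\begin{equation}\label{eq:logm}
 \log m=O(\log(n/W)+\log\log n).
\end{equation}
If $m>n$, we sort the whole input in $O(\log m)$ rounds by
Theorem~\ref{thm:aks}. From now on, assume that $m\le n$.

Add fewer than $m$ dummy keys, larger than all real keys and in a known order, so
that the total number of keys is $N=gm$ for an integer $g$. Then $N<2n$ and
$g\le n\le 2^h$. Comparisons with a dummy key are answered at no cost. In this
section, ranks and certified intervals refer to all $N$ keys.

\subsection{Chains, blocks and links}

In the first phase we divide the keys into $g$ groups of size $m$, and sort all
groups in parallel. We call the sorted groups \emph{chains}. Each chain is cut
into $R$ \emph{blocks} of $K$ consecutive keys. A block $B$ consists of $R^2$
\emph{lower keys}, a \emph{center} $\ctr(B)$, and $R^2$ \emph{upper keys}, in
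increasing order. We link the $gR$ blocks by a fixed family of permutations.

\begin{lemma}\label{lem:expander}
There are permutations $\pi_1,\dots,\pi_{R^2}$ of the blocks such that, for any
two sets $X$ and $Y$ of $g$ blocks each, $\pi_i(X)\cap Y\ne\emptyset$ for some
$i$.
\end{lemma}
\begin{proof}
Choose the permutations independently and uniformly at random. One permutation
maps $X$ outside $Y$ with probability
\[
 \prod_{k=0}^{g-1}\frac{gR-g-k}{gR-k}\le(1-1/R)^g\le e^{-g/R}.
\]
All of them do so with probability at most $e^{-gR}$. There are
$\binom{gR}{g}^2\le(eR)^{2g}$ pairs $(X,Y)$, and $(eR)^2<e^R$ because $R\ge16$.
The union bound completes the proof.
\end{proof}

In the second phase we compare the $i$th lower key of $B$ with the $i$th upper
key of $\pi_i(B)$, for every block $B$ and every $i$. No key occurs twice, so this
is one round.

We say that there is an \emph{arc} from $B$ to each $\pi_i(B)$, and write
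$\Gamma(X)$ for the set of blocks that receive an arc from $X$. By
Lemma~\ref{lem:expander},
\begin{equation}\label{eq:spread}
 |X|\ge g\quad\Longrightarrow\quad
 \text{fewer than $g$ blocks lie outside }\Gamma(X).
\end{equation}
The same holds with all arcs reversed. The centers take no part in the second
phase, but the next lemma shows that they inherit its results.

\begin{lemma}\label{lem:link}
If there is an arc from $B$ to $B'$, and every key of $B'$ is smaller than every
key of $B$, then $\ctr(B')\prec\ctr(B)$.
\end{lemma}
\begin{proof}
Some lower key $x$ of $B$ was compared with some upper key $y$ of $B'$, and the
outcome was $y<x$. Thus $\ctr(B')\prec y\prec x\prec\ctr(B)$.
\end{proof}

\subsection{Certified intervals}

We now show that most certified intervals are short after the second phase. The
argument adapts Pippenger's analysis of comparisons along an
expander~\cite{Pippenger} from keys to blocks. Its first step passes from the
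expansion of large sets to that of small sets.

\begin{lemma}\label{lem:prune}
Let $U$ and $V$ be sets of blocks with $|U|\ge5g$. There is a set $Z\subseteq V$
with $|Z|<g$ such that $|\Gamma(X)\cap U|\ge2|X|$ for every
$X\subseteq V\setminus Z$ with $|X|\le g$.
\end{lemma}
\begin{proof}
Call $X\subseteq V$ \emph{poor} if $|X|\le2g$ and $|\Gamma(X)\cap U|\le2|X|$. The
empty set is poor. Let $Z$ be a poor set of maximum size. If $|Z|\ge g$, then
\eqref{eq:spread} gives $|\Gamma(Z)\cap U|>4g\ge2|Z|$, a contradiction. Thus
$|Z|<g$. If a nonempty $X\subseteq V\setminus Z$ with $|X|\le g$ had
$|\Gamma(X)\cap U|<2|X|$, then $Z\cup X$ would be a larger poor set.
\end{proof}

Divide the ranks into $L$ consecutive \emph{windows}, each of size
\[
 w=N/L=16gKL.
\]
Window $j$ contains the ranks $(j-1)w+1,\dots,jw$. Let $V_j$ be the set of blocks
all of whose ranks lie in window $j$. These sets depend on the input, and are used
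only in the analysis.

A chain has at most one block with keys on both sides of any given boundary
between ranks. So at most $2g$ blocks meet window $j$ without belonging to $V_j$,
and
\[
 |V_j|\ge w/K-2g\ge6g.
\]
Put $G_1=V_1$. For $j=2,\dots,L$, apply Lemma~\ref{lem:prune} with $U=G_{j-1}$
and $V=V_j$, and put $G_j=V_j\setminus Z$. We have $|V_j\setminus G_j|<g$, so
$|G_j|\ge5g$ and the construction can continue.

\begin{lemma}\label{lem:down}
If $B\in G_j$, then $\lo(\ctr(B))>(j-h-2)w$.
\end{lemma}
\begin{proof}
There is nothing to prove if $j\le h+2$. Otherwise, put $X_0=\{B\}$. By the
construction of the sets $G_i$, we can successively choose
\[
 X_i\subseteq\Gamma(X_{i-1})\cap G_{j-i},\qquad
 |X_i|=\min(2^i,g)\qquad(i=1,\dots,h).
\]
The blocks of $X_i$ lie in a lower window than those of $X_{i-1}$. By
Lemma~\ref{lem:link} and induction, their centers are known to be smaller than
$\ctr(B)$. Also $|X_h|=g$, since $g\le2^h$.

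Let $Y$ be the set of blocks all of whose ranks are at most $(j-h-1)w$. At most
$g$ blocks straddle this boundary, so $|Y|\ge(j-h-1)w/K-g$. Put
$Y'=Y\cap\Gamma(X_h)$. By \eqref{eq:spread},
\[
 |Y'|\ge(j-h-1)w/K-2g.
\]
The blocks of $Y'$ lie entirely below those of $X_h$. Another application of
Lemma~\ref{lem:link} gives $\ctr(B')\prec\ctr(B)$ for every $B'\in Y'$.

If a chain contains $t\ge1$ blocks of $Y'$, then at least $(t-1)K$ of its keys
precede the highest of their centers. Summing over the $g$ chains, the number of
keys known to be smaller than $\ctr(B)$ is at least
\[
 K(|Y'|-g)\ge(j-h-1)w-3gK\ge(j-h-2)w.\qedhere
\]
\end{proof}

Reversing the order of the keys exchanges lower and upper keys, reverses all
arcs, and replaces window $j$ by window $L+1-j$. The same argument therefore
gives sets $G'_j\subseteq V_j$ with $|V_j\setminus G'_j|<g$ such that
\begin{equation}\label{eq:up}
 \hi(\ctr(B))\le(j+h+1)w\qquad\text{for all }B\in G'_j.
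\end{equation}

\begin{lemma}\label{lem:most}
For each $j$, all but at most $8gK$ of the keys in window $j$ have a certified
interval contained in the union of windows $j-h-1,\dots,j+h+1$.
\end{lemma}
\begin{proof}
Put $H_j=G_j\cap G'_j$, so that $|V_j\setminus H_j|<2g$. Let $x$ be a key of
window $j$, and let $B$ be its block. Suppose that $B$ has a predecessor $B^-$
and a successor $B^+$ in its chain, and that both belong to $H_j$. Then
$\ctr(B^-)\prec x\prec\ctr(B^+)$. The claim for $x$ follows from
Lemma~\ref{lem:down} and \eqref{eq:up}.

The blocks of $V_j$ in any one chain are consecutive. Our supposition can
therefore fail only in the following cases.
\begin{enumerate}
\item The block $B$ meets window $j$ but is not in $V_j$. There are at most $2g$
such blocks.
\item It is the first or last block of $V_j$ in its chain. There are at most $2g$
such blocks.
\item It is adjacent in its chain to a block of $V_j\setminus H_j$. There are at
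most $4g$ such blocks.
\end{enumerate}
These blocks contain at most $8gK$ keys in total.
\end{proof}

\subsection{The remaining keys}

Group the windows into $F$ consecutive \emph{zones} of $2h+3$ windows each. A zone
contains
\[
 E=(2h+3)w=N/F<W/2
\]
ranks. Call a key \emph{located} if, after the second phase, its certified
interval contains at most $E$ ranks. Let $P_z$ be the set of keys whose certified
interval is then contained in zone $z$. The sets $P_1,\dots,P_F$ are disjoint,
consist of located keys, and are known to the algorithm.

\begin{lemma}\label{lem:pools}
Each $P_z$ contains at least as many keys as there are unlocated keys.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:most}, at most $8gKL$ keys are unlocated. The same lemma,
applied to the middle window of zone $z$, gives
$|P_z|\ge w-8gK=16gKL-8gK\ge8gKL$.
\end{proof}

In the third phase, each unlocated key $x$ receives its own pivots
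$p_1<\dots<p_F$, with $p_z\in P_z$. By Lemma~\ref{lem:pools}, no pivot needs to be
shared. All unlocated keys can thus run a binary search among their pivots at the
same time. This takes $\lceil\log(F+1)\rceil$ rounds.

\begin{theorem}\label{thm:upper}
For $1\le W\le n$, $W$-sorting can be solved in $O(\log(n/W)+\log\log n)$ rounds.
\end{theorem}
\begin{proof}
After its search, an unlocated key is known to lie between two consecutive pivots,
below the first, or above the last. Its certified interval is then contained in
at most two consecutive zones. Hence every key has a certified interval of at most
$2E<W$ ranks. The real keys are the $n$ smallest, so Lemma~\ref{lem:output} gives
the required output. The three phases take
\[
 O(\log m)+1+\lceil\log(F+1)\rceil
\]
rounds, and \eqref{eq:logm} completes the proof.
\end{proof}

\section{Lower bounds}

We prove the lower bounds for fragile complexity. They then apply also to the
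number of rounds and to the depth of networks.

\subsection{Algorithms}

The first bound is a weight argument. It extends the bound for the minimum
in~\cite{Afshani} to an arbitrary window of ranks.

\begin{lemma}\label{lem:weight}
An algorithm for $[\ell,u]$-selection of width $W$ has fragile complexity at least
$\log(n/W)$.
\end{lemma}
\begin{proof}
Suppose that its fragile complexity is $f$ and that $n>W2^f$. An adversary
maintains an ordered list of at most $\ell-1$ \emph{low} keys, a set of
\emph{active} keys, and an ordered list of at most $n-u$ \emph{high} keys. Its
answers are consistent with every input that lists the low keys first, the active
keys next in any order, and the high keys last. Initially all keys are active and
have weight $1$.

Only a comparison between two active keys has an undetermined answer. In that case
the adversary removes a key of smaller or equal weight from the active set, and
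adds its weight to that of the other key. The removed key becomes the largest low
key if there is room in that list, and the smallest high key otherwise.

An active key that has been compared $t$ times has weight at most $2^t$, and the
active weights sum to $n$. So there are always at least $n/2^f>W$ active keys. The
two lists have total capacity $n-W$, and hence one of them always has room.

Consider the key returned. If it is low, its rank is less than $\ell$. If it is
high, its rank exceeds $u$. If it is active, it can be given any of more than $W$
ranks. In each case the algorithm fails on some input.
\end{proof}

For the second bound we use the binary-tree adversary of Borodin, Guibas, Lynch
and Yao~\cite{BGLY}; see also~\cite{BCR}.

\begin{lemma}\label{lem:labels}
Consider an algorithm of fragile complexity at most $f$, where $f\ge2$ is an
integer. There is an input on which the final order $\prec$ has the following
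properties.
\begin{enumerate}
\item There is a map $\lambda$ from the keys to $\{1,\dots,2^f\}$ such that
$x\prec y$ implies $\lambda(x)<\lambda(y)$.
\item Each key is comparable under $\prec$ with fewer than $f^{2^f}$ other keys.
\end{enumerate}
\end{lemma}
\begin{proof}
The adversary gives each key a binary label, initially empty. When two keys are
compared, it first makes their labels differ at some position. If the labels are
equal, it appends $0$ to one and $1$ to the other. If one is a proper prefix of
the other, it appends to the shorter label the opposite of the next bit of the
longer one. Otherwise it changes nothing. It then declares smaller the key that
has $0$ at the first position where the labels differ.

Labels only grow, so these first differences persist. At any time, the answers are
consistent with padding all labels by zeros and ordering the keys
lexicographically, with ties broken arbitrarily. Each comparison adds at most one
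bit to a label, so no label becomes longer than $f$. The final labels, padded to
length $f$, define $\lambda$.

By the first property, two comparable keys are joined by a path of at most $2^f-1$
comparisons. Each key takes part in at most $f$ comparisons. The number of keys
comparable with a given one is therefore at most
$\sum_{i=1}^{2^f-1}f^i<f^{2^f}$.
\end{proof}

\begin{lemma}\label{lem:loglog}
If $[\ell,u]$-selection of width $W$ can be solved with fragile complexity at most
$f$, where $f\ge2$ is an integer, then $n-W<f^{2^f}$. In particular, if
$W\le n/2$, then $f\ge(1-o(1))\log\log n$.
\end{lemma}
\begin{proof}
Run the algorithm on the input of Lemma~\ref{lem:labels}, and let $x$ be the key
returned. Both endpoints of its certified interval are attainable, so
$\lo(x)\ge\ell$ and $\hi(x)\le u$. Thus $x$ is comparable with at least
$(\ell-1)+(n-u)=n-W$ keys, and $n-W<f^{2^f}$. For $W\le n/2$, taking logarithms
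twice gives $f+\log\log f>\log\log(n/2)$.
\end{proof}

\subsection{Networks}

The usual fan-in argument bounds the depth of a network. In the following form it
also bounds the number of comparators that a key actually passes through.

\begin{lemma}\label{lem:network}
In any network for $[\ell,u]$-selection of width $W$, some key passes through at
least $\log(n-W+1)$ comparators on some input.
\end{lemma}
\begin{proof}
Let $S$ be the set of input channels whose key reaches the designated output on at
least one input. There are $n-W$ ranks outside $[\ell,u]$. If $|S|\le n-W$, we
could put such ranks on all channels of $S$, and the network would fail. Hence
$|S|\ge n-W+1$.

Unfold the network backwards from the designated output. The result is a binary
tree whose internal nodes are copies of comparators and whose leaves are labeled
by input channels. Suppose that no key ever passes through more than $f$
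comparators. Then each channel of $S$ labels a leaf of depth at most $f$. A binary
tree has at most $2^f$ such leaves, so $|S|\le2^f$.
\end{proof}

We can now determine the complexity of both problems in both models.

\begin{theorem}\label{thm:main}
Let $1\le W\le n/2$. For $W$-sorting, and for every $[\ell,u]$-selection problem
of width $W$, the following hold with absolute implied constants.
\begin{enumerate}
\item The least fragile complexity of a deterministic algorithm, and the least
number of rounds, are both $\Theta(\log(n/W)+\log\log n)$.
\item The least depth of a network, and the least fragile complexity of a network,
are both $\Theta(\log n)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorems~\ref{thm:upper} and~\ref{thm:aks}, and the
lower bounds from Lemmas~\ref{lem:weight}, \ref{lem:loglog}
and~\ref{lem:network}. The reductions between sorting and selection in Section~2
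transfer each bound to the other problem.
\end{proof}

\begin{corollary}\label{cor:separation}
For fixed $0<\varepsilon\le1/2$ and $W=\lceil\varepsilon n/2\rceil$, both problems
have deterministic fragile complexity $\Theta(\log\log n)$ and network depth
$\Theta(\log n)$. More generally, for $W\le n/2$, the ratio of network depth to
fragile complexity tends to infinity if and only if $W=n^{1-o(1)}$.
\end{corollary}

\section{From algorithms to networks}

It remains to ask how large the gap can be for other problems. Every placement
problem has a network of depth $O(\log n)$: take a sorting network and rename its
channels to produce one permitted sequence of ranks. So the exponential gap of
Corollary~\ref{cor:separation} is the largest possible among problems of fragile
complexity at least $\log\log n$. Below that value, we can still bound the depth
independently of $n$.

The idea is to keep one leaf of the algorithm, and to build a network that
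enforces the relations known at that leaf.

\begin{lemma}\label{lem:produce}
Let $\prec$ be a strict partial order on the channels, in which each channel is
comparable with at most $\Delta$ others. Suppose that a map $\lambda$ from the
channels to $\{1,\dots,H\}$ is strictly increasing along $\prec$. Then there is a
network of depth at most $H\Delta$ whose output $(v_1,\dots,v_n)$ always satisfies
$v_p<v_q$ for all $p\prec q$.
\end{lemma}
\begin{proof}
The network has stages $j=H,H-1,\dots,1$. Stage $j$ applies all comparators $(p,q)$
with $p\prec q$ and $\lambda(q)=j$. They form a bipartite graph of maximum degree
at most $\Delta$. By K\H{o}nig's edge-coloring theorem, they fit into $\Delta$
layers.

We claim that after stage $j$ we have $v_p<v_q$ whenever $p\prec q$ and
$\lambda(q)\ge j$. During this stage, the keys on channels of level $j$ can only
increase, and those on lower levels can only decrease. Each relation with
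$\lambda(q)=j$ therefore holds from the moment its comparator is applied until the
end of the stage.

Now take a channel $r$ with $\lambda(r)>j$. It is untouched in stage $j$, and by
induction its key initially exceeds those on all channels below it in $\prec$.
Consider a comparator $(p,q)$ of the stage. If $q\prec r$, then also $p\prec r$,
so both keys are smaller than $v_r$ before and after the comparator. Otherwise,
only $p$ can be below $r$, and its key does not increase. In both cases the
relations ending at $r$ are preserved.
\end{proof}

\begin{theorem}\label{thm:converse}
If a placement problem has a deterministic algorithm of fragile complexity at most
$f$, where $f\ge2$ is an integer, then it has a network of depth at most
$2^f f^{2^f}$.
\end{theorem}
\begin{proof}
Run the algorithm on the input of Lemma~\ref{lem:labels}, and identify each key
with its output position. This turns $\prec$ into a partial order on the
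positions. Every assignment of ranks that respects $\prec$ comes from an input on
which the algorithm receives the same answers and makes the same placement. Every
such assignment is therefore a permitted output. Apply Lemma~\ref{lem:produce}
with $H=2^f$ and $\Delta=f^{2^f}$.
\end{proof}

\begin{corollary}
A family of placement problems has bounded deterministic fragile complexity if and
only if it has networks of bounded depth.
\end{corollary}

\section{Conclusions and future work}

We have answered the question of Afshani et al.\ for deterministic algorithms:
fragile complexity can be exponentially smaller than network depth. The gap occurs
for approximate selection and approximate sorting, where the optimal fragile
complexity is $\Theta(\log(n/W)+\log\log n)$. It persists when the algorithm must
work in rounds of disjoint comparisons.

Our results do not settle Knuth's question on exact sorting. For $W=1$ both models
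need $\Theta(\log n)$ rounds, so an answer requires finer estimates than those of
Theorem~\ref{thm:main}. We also do not know the largest gap for problems of
fragile complexity below $\log\log n$. In particular, it remains open whether the
depth in Theorem~\ref{thm:converse} can be reduced to $2^{O(f)}$.
Corollary~\ref{cor:separation} shows that it cannot be reduced to $2^{o(f)}$.

\end{document}
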